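\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,url}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\rot}{\mathsf{rot}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\cross}{\mathsf{cross}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Size-Change Termination Is Not Conservative over Eliminators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that size-change termination is not conservative over primitive eliminators in intensional Martin-L\"of type theory. There is a closed type that has no inhabitant in the theory with universes, inductive families and large elimination, but that has one as soon as addition may be defined by a recursive call that swaps its arguments. Moreover, no faithful translation to eliminators preserves the definitional equalities of size-change terminating functions, even if it reinterprets all types and uses arbitrary axioms. Adding primitive size-change eliminators of bounded width does not help. These results follow from a fixed point theorem for typed open terms: if a substitution instance of a term computes to a constructor tree that properly contains the original term, then some variable occurs in its own replacement. We prove this by tracing computations backwards and applying a trace formula in the style of Lefschetz.
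\end{abstract}

\section{Introduction}

A basic question about a proof assistant is whether the recursive definitions it accepts stay within its underlying type theory. That theory offers one recursion principle for each inductive type, its \emph{eliminator}. The user instead writes equations, which become \emph{definitional equalities} once a termination checker has approved them. Since types contain terms, these equalities take part in type checking. To justify a definition, it is therefore not enough to construct a function with the same values.

\paragraph{From pattern matching to eliminators.}
Goguen, McBride \& McKinna \cite{GMM} translated structurally recursive definitions to eliminators while preserving their definitional equalities, and Cockx, Devriese \& Piessens \cite{CDP} gave a version without the axiom $\mathsf K$. Systems such as \texttt{Agda} use the more liberal criterion of \emph{size-change termination} (SCT) \cite{LJB}. It accepts, for example,
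\begin{align*}
\add\;0\;y&\equiv y, & \rot\;0\;y&\equiv y,\\
\add\,(\suc\,x)\,y&\equiv\suc(\add\;y\;x), & \rot\,(\suc\,x)\,y&\equiv\rot\;y\;x,
\end{align*}
because two consecutive calls decrease both arguments.

\paragraph{The conservativity problem.}
Vytiniotis, Coquand \& Wahlstedt \cite{VCW} explained SCT constructively. In 2013, Danielsson \cite{NAD} pointed out that this leaves open whether SCT can be compiled away with definitional equality intact. Grotenhuis \& Otten \cite{GO} recently translated abstract cyclic proofs, whose soundness condition is SCT, to inductive proofs, building on the unfolding technique of Sprenger \& Dam \cite{SD} and Leigh \& Wehr \cite{LW}. Their motivating open problem is whether SCT is conservative over eliminators in dependent type theory, and they propose their translation as a step towards a positive answer.

\paragraph{Contribution.}
We answer this problem negatively. For intensional Martin-L\"of type theory $\T$, with predicative universes, $\eta$-laws, inductive families and large elimination, we show the following:
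\begin{enumerate}
\item Extending $\T$ with $\add$ inhabits a closed type of $\T$ that was not inhabited before (Theorem~\ref{thm:noncons}).
\item No faithful syntactic model in $\T$ validates the equations of $\rot$, whatever it does to types and whichever axioms it uses (Theorem~\ref{thm:model}).
\item Both obstructions persist, for functions with more arguments, in every normalizing extension of $\T$ by size-change eliminators of bounded width (Theorem~\ref{thm:width}).
\end{enumerate}
All three come from a general restriction on the equations that typed terms can satisfy (Theorem~\ref{thm:diag}). Its proof uses the normalization theorem as a black box.

Earlier intensional limitations include Colson's theorem on first-order primitive recursion \cite{Colson}, and the theorem of Sp{\l}awski \& Urzyczyn that System F cannot define recursors up to $\beta$-equality \cite{SU}. Neither covers types computed by recursion, which are the main difficulty here. We borrow three tools: origins and paths from rewriting theory \cite{ADLR,BKV}, the cancellation behind the Lefschetz--Hopf trace formula \cite[Section~2.C]{Hatcher}, and an induction principle of Dowek, Huet \& Werner \cite{DHW}. The use of prime cycles in the third result follows the proof that regular identities have no finite equational basis \cite{Conway}.

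\paragraph{Structure of the article.}
Section~\ref{sec:theory} fixes the type theory, and Section~\ref{sec:idea} explains the argument through examples. Section~\ref{sec:results} states the main theorem and derives the first two results from it. Its proof takes up Sections~\ref{sec:tracing} and~\ref{sec:loops}. Section~\ref{sec:width} treats eliminators of bounded width.

\section{Type theory with eliminators}\label{sec:theory}

We write $\equiv$ for definitional equality (conversion). The theory $\T$ has non-cumulative universes $\U_0:\U_1:\cdots$, and the \emph{level} of a type $A$ is the $\ell$ with $A:\U_\ell$. It has types $\Pi(B,z.C)$ and $\Sigma(B,z.C)$, whose level is the maximum of those of $B$ and $C$, and a unit type at each level, all with $\eta$-laws. It also has a collection of strictly positive inductive families \cite{Dybjer}, with dependent eliminators into all universes. This collection contains $\N$ and the identity types, and may contain others, such as lists, $\mathsf W$-types and accessibility predicates. We allow $\mathsf K$ as a second eliminator for identity types.

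A constructor term of a family $F$ is written $c(\ov a;\ov b.g_1,\dots,\ov b.g_m)$. The $\ov a$ are its ordinary arguments. Each \emph{recursive argument} $g_j$ has a type $F(\ov r)$ and binds its own, possibly empty, telescope $\ov b$. The types in the telescopes for $\ov a$ and $\ov b$ are the \emph{constituents} of $F$, and their levels are at most that of $F$. We regard the constituents as part of the expression $F$, so a named family with parameters is an abbreviation.

We fix a context of \emph{constants}, which may hold axioms such as function extensionality or univalence. All contexts extend it, substitutions leave it alone, and the word `variable' never refers to a constant. A substitution $\rho:\Gamma\to\Delta$ assigns to each variable $z$ of $\Gamma$ a term $z\rho$ in $\Delta$ of the appropriate type.

\begin{definition}[tree of a term]
Terms are well-typed and fully annotated. The \emph{tree} of a term omits the annotations, among which we count the motives of eliminators and all indices, index types and index expressions. Its leaves are variables, constants, universes, unit types and $\langle\rangle$. Its other nodes are
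\[
\lambda z.M,\quad M\,N,\quad (M,N),\quad \pi_iM,\quad c(\ov a;\ov b.g_1,\dots,\ov b.g_m),\quad \elim(\ov m;n),
\]
with \emph{methods} $\ov m$ and \emph{scrutinee} $n$, and the \emph{type formers} $\Pi(B,z.C)$, $\Sigma(B,z.C)$ and $F(\ov\imath)$. The children of $F(\ov\imath)$ are its constituents, each under binders for the preceding variables of its telescopes.

A position $v$ in the tree has a context $\Gamma_v$ and a type $A_v$. It is a \emph{head position} if it is the function of an application or the argument of a projection.
\end{definition}

A \emph{step} applies one of the following rules at a position:
\begin{gather*}
(\lambda z.M)\,N\to M[N/z],\tag{$\beta$}\\
\pi_i(M_1,M_2)\to M_i,\tag{$\pi$}\\
\elim(\ov m;c(\ov a;(\ov b.g_j)_j))\to m_c\;\ov a\;(\lambda\ov b.g_j)_j\;(\lambda\ov b.\elim(\ov m;g_j))_j,\tag{$\iota$}\\
M\to\lambda z.M\,z,\qquad M\to(\pi_1M,\pi_2M),\qquad M\to\langle\rangle.\tag{$\eta$}
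\end{gather*}
The $\eta$-steps apply at non-head positions of $\Pi$-, $\Sigma$- and unit type respectively. A term is \emph{normal} if its tree has no $\beta$-, $\pi$- or $\iota$-redex, and every such non-head position holds an abstraction, a pair or $\langle\rangle$. A term is \emph{neutral} if it is a variable, a constant, or an application, projection or eliminator that is stuck on a neutral term and whose other children are normal.

\begin{fact}[normalization]\label{fact:norm}
\begin{enumerate}
\item Types are unique up to $\equiv$. Type formers and constructors are injective, and are distinct from each other and from neutral terms. Steps preserve typing and conversion classes.
\item Every term reaches a normal term in finitely many steps.
\item Convertible normal terms have the same tree. Their corresponding positions have convertible contexts, types and subterms.
\end{enumerate}
\end{fact}

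\begin{remark}\label{rem:norm}
We take this standard theorem as given. It has mechanized proofs for theories with $\eta$-laws and particular inductive families \cite{AOV,Coq,DFK}; see \cite{Goguen} for a treatment of general families. Our argument applies to any collection of families for which it holds.

Our proofs also apply to the theory with untyped conversion and no $\eta$-laws, on omitting the $\eta$-steps and the corresponding condition on normal terms. For that theory, Fact~\ref{fact:norm} holds for all families, and also for the extensions in Section~\ref{sec:width}. Indeed, the rules are orthogonal and hence Church--Rosser \cite{KOR}, which gives parts 1 and 3 in the usual way. Appendix~\ref{app:rank} uses only these parts to show that every term is convertible to a normal one, and then Church--Rosser gives part 2.
\end{remark}

We will argue by an induction that passes from a term both to its subterms and to their types. Dowek, Huet \& Werner \cite{DHW} justified such an induction for the $\lambda$-cube. We prove the version for $\T$ in Appendix~\ref{app:rank}.

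\begin{lemma}[rank]\label{lem:rank}
Normal terms can be given ranks in the natural numbers such that, for every position $v$ of a normal term $u$:
\begin{enumerate}
\item if $v$ is not the root and $A_v$ is inductive, the subterm at $v$ has smaller rank than $u$;
\item if $A_v$ is not a universe, it is convertible to a normal term of smaller rank than $u$.
\end{enumerate}
\end{lemma}

Lastly, we need a structural order that covers both data and types.

\begin{definition}[component]\label{def:comp}
Let $\approx$ be the equivalence relation generated by $\equiv$ and $F(\ov\imath)\approx F(\ov\jmath)$. Let $\succ$ be the least transitive relation on the terms in a context that respects $\approx$ and contains
\[
c(\ov a;\dots,\ov b.g,\dots)\succ g[\ov N/\ov b],\qquad H(\dots,\ov z.C,\dots)\succ C[\ov N/\ov z],
\]
for every recursive argument $g$ of a constructor, every child $C$ of a type former $H$, and all well-typed $\ov N$. If $t\succ t'$, we call $t'$ a \emph{component} of $t$.

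For types, we write $A\sqsupset B$ if $A\succ B$ or $A$ has greater level than $B$. We write $A\sqsupseteq B$ if $A\sqsupset B$ or $A\approx B$.
\end{definition}

These relations are stable under substitution. Taking a component of a type never raises the level. So $\sqsupseteq$ is transitive, and a composite is strict whenever one of its factors is. Substitution preserves levels, so $A\rho\sqsupset A$ implies $A\rho\succ A$.

\section{General idea and case studies}\label{sec:idea}

Suppose that a term $f$ satisfies the recursive equation of $\add$. Put $u:=f\,x\,y$ and $\rho:=[\suc\,y/x,\;x/y]$. Then
\begin{equation}\label{eq:swap}
u\rho=f\,(\suc\,y)\,x\equiv\suc(f\,x\,y)\succ u.
\end{equation}
So $u$ grows under $\rho$, although neither variable occurs in its own replacement. We will show that this cannot happen.

\begin{example}[the effect of unfolding]
By recursion on $x$ and case analysis on $y$, we can define $f$ with
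\[
f\,0\,y\equiv y,\qquad f\,(\suc\,x)\,0\equiv\suc\,x,\qquad f\,(\suc\,x)\,(\suc\,y)\equiv\suc(\suc(f\,x\,y)).
\]
This corresponds to unfolding the cycle of $\add$ twice, as in \cite{GO}. The function has the right values, and $u$ grows under $\rho^2=[\suc\,x/x,\;\suc\,y/y]$. However, $f\,(\suc\,x)\,y$ is stuck on $y$, so the original equation is lost.
\end{example}

\begin{example}[the role of types]\label{ex:untyped}
Without types, eliminators do suffice. Define $R$ by recursion, with $R(\suc\,x)\equiv\lambda q.\,\suc(q\;R(x))$. Then $f\,x\,y:=R(x)\,R(y)$ satisfies the recursive equation of $\add$. The two recursors act as coroutines, as in \cite{LKS}.

With simple types, this would require $D\equiv D\to\N$. With large elimination, there are families such as $D(\suc\,x)\equiv D(x)\to\N$, so comparing the sizes of types no longer rules it out. What the coroutines call for, however, is a family like $D(\suc\,x,y)\equiv D(y,x)\to\N$. Such a family satisfies $D\rho\succ D$, which is the problem we started with.
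\end{example}

We will see that this regress is unavoidable. The computation in~\eqref{eq:swap} leads from $u$ back to $u$. Sending each part of the result to its origin gives a map from the tree of $u$ to itself, and a counting argument finds a suitable fixed point of this map. One possibility is an eliminator that is its own recursive call, in which case its scrutinee grows. The other is a part of the tree whose type grows, as in Example~\ref{ex:untyped}. In both cases we obtain the same problem at a smaller rank.

\section{Failure of conservativity}\label{sec:results}

Call an assignment $\rho$ of terms to variables \emph{diagonal-free} if no variable $z$ in its domain is free in $z\rho$. Our main theorem is the following.

\begin{theorem}[diagonal theorem]\label{thm:diag}
Let $\rho:\Gamma\to\Gamma$ be diagonal-free, and let $u$ be a term of $\T$ in $\Gamma$.
\begin{enumerate}
\item We do not have $u\rho\succ u$.
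\item If $u:\N$ and $u\rho\equiv u$, and some substitution instance of $u$ is convertible to a numeral, then $u$ is convertible to that numeral.
\end{enumerate}
\end{theorem}

We first derive its consequences. We write $\T+\add$ for $\T$ extended with the symbol $\add$ and its two definitional equalities, and likewise $\T+\rot$.

\begin{theorem}[non-conservativity]\label{thm:noncons}
Without constants, the closed type
\[
\sum_{f:\N\to\N\to\N}\mathsf{Id}\bigl(\lambda x\,y.\,f\,(\suc\,x)\,y,\;\;\lambda x\,y.\,\suc(f\,y\,x)\bigr)
\]
is inhabited in $\T+\add$, but not in $\T$.
\end{theorem}
\begin{proof}
In $\T+\add$ it is inhabited by $(\add,\mathsf{refl})$. Suppose that it has a closed normal inhabitant $(f,e)$ in $\T$. There are no closed neutral terms, so $e$ is $\mathsf{refl}$ and its two endpoints are convertible. Applying them to variables gives~\eqref{eq:swap}, which contradicts Theorem~\ref{thm:diag}.\qed
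\end{proof}

Function extensionality would inhabit this type, using ordinary addition. However, Theorem~\ref{thm:diag} allows arbitrary constants, so no axiom makes the equation hold definitionally. The same goes for a whole class of equations.

\begin{corollary}
Let $\ov x$ be distinct variables of closed types, let $f$ be a closed term, and let $\ov p$ be terms in the context $\ov x$. If $f\,\ov p\succ f\,\ov x$, then there is a $j$ such that $x_j$ occurs in $p_j$ and $p_j\ne x_j$.
\end{corollary}
\begin{proof}
Otherwise, regard every $x_j$ with $p_j=x_j$ as a constant. The substitution $x_j\mapsto p_j$ on the remaining variables is diagonal-free, so $u:=f\,\ov x$ contradicts Theorem~\ref{thm:diag}.\qed
\end{proof}

When the $\ov p$ are patterns, the conclusion says that the call is structurally recursive. For equations of this form, the criterion of \cite{GMM} is therefore optimal. In particular, no term of $\T$ satisfies the equation $\mathsf{inter}\,(n::y)\,x\equiv n::\mathsf{inter}\,x\,y$ of the interleaving function, a running example of \cite{GO}.

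One might still hope for a translation that changes the types, as the syntactic models of \cite{BPT} do. Contexts and substitutions modulo $\equiv$ form a category whose finite products are given by concatenation. By a \emph{translation} we mean any functor $\Phi$ between two such categories that preserves finite products. It need not respect any type former. We call $\Phi$ \emph{faithful} if there is a term $r:\N$ in the context $\Phi(\N)$ with $r(\Phi(0))\equiv0$ and $r(\Phi(1))\equiv1$.

\begin{theorem}[no syntactic model]\label{thm:model}
There is no faithful translation from $\T+\rot$ to $\T$, whichever constants the target has.
\end{theorem}
\begin{proof}
Let $\ov x$ and $\ov y$ be two copies of the context $\Phi(\N)$. Put $u:=r(\Phi(\rot)(\ov x,\ov y))$ and $\rho:=[\Phi(\suc)(\ov y)/\ov x,\;\ov x/\ov y]$. Then $\rho$ is diagonal-free, and the recursive equation of $\rot$ gives $u\rho\equiv u$. Since $\rot\,0\,0\equiv0$ and $\rot\,0\,1\equiv1$, the term $u$ has instances convertible to $0$ and to $1$. This contradicts the second part of Theorem~\ref{thm:diag}.\qed
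\end{proof}

\section{Tracing a computation backwards}\label{sec:tracing}

\subsubsection{Moves.}
A \emph{move} from $t$ to $t'$, both in a context $\Gamma$, is a step or one of the following:
\begin{description}
\item[Substitution.] We have $t'=t\rho$ for some $\rho:\Gamma\to\Gamma$.
\item[Descent.] The pair $t\succ t'$ is literally an instance of one of the two displayed clauses of Definition~\ref{def:comp}.
\item[Reannotation.] Both terms are normal and $t\approx t'$, so they have the same tree.
\end{description}
Some moves \emph{replace} variables. A $\beta$-step replaces $z$ by $N$. An $\iota$-step replaces $\ov b$, in each copy of $g_j$, by the variables of the new abstractions. A substitution replaces all variables of $\Gamma$, and a descent replaces the variables it instantiates.

The following positions of $t'$ are \emph{new}: those in the terms inserted for variables by an $\iota$-step, a substitution or a descent; the applications, abstractions and eliminators displayed on the right of ($\iota$); and the nodes added by ($\eta$). Every other position, including those in the instances of $N$ inserted by ($\beta$), is a \emph{copy} of the evident position of $t$. An occurrence of a replaced variable has no copies. We suppress the renaming of bound variables.

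\subsubsection{Origins.}
To record substitutions as well as positions, we use the following graph.

\begin{definition}[closure graph]
A \emph{closure} of $t$ is a pair $(v,\gamma)$, where $v$ is a position and $\gamma$ assigns a raw term to each variable of $\Gamma_v$. Its \emph{parent} is the parent of $v$, paired with the restriction of $\gamma$. If $v$ is a variable occurrence, its \emph{binder} is defined in the same way. We add a vertex $\star$, which is the parent of each root closure and the binder of the variables of $\Gamma$.

The directed graph $G(t)$ has as vertices $\star$ and all closures. Each closure $w$ has a \emph{down edge} $d_w$ from its parent to $w$. If $w$ is at a variable occurrence, it also has a \emph{binding edge} $b_w$ from $w$ to its binder. We identify a position $v$ with $(v,\mathrm{id})$.
\end{definition}

A walk may traverse edges in either direction. The \emph{net count} of an edge in a walk is the number of forward traversals minus the number of backward traversals.

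For a move from $t$ to $t'$, we define a map $\tau:G(t')\to G(t)$. It fixes $\star$, sends vertices to vertices, and sends each edge to a walk between the images of its endpoints. Let $v'$ be a position of $t'$. In the clauses below, each position of $t$ is paired with the assignment that performs the replacements of the move (in the relevant copy of $g_j$, for ($\iota$)) and fixes all other variables.
\begin{description}
\item[Vertex.] If $v'$ is a copy of $v$, its \emph{origin} $\tau(v')$ is at $v$. If $v'$ is new, its origin is the contracted eliminator for ($\iota$), the parent of the expanded position for ($\eta$), and $\star$ for a substitution or descent.
\item[Down edge.] Suppose that $v'$ is the root of a term inserted for an occurrence $x$ of a replaced variable. Then $\tau(d_{v'})$ goes down from the origin of the parent of $v'$ to $x$, and follows $b_x$ to the binder. Unless this binder is $\star$, it then goes up one down edge. For ($\beta$), it finally goes down to the argument $N$. In all other cases, $\tau(d_{v'})$ is the downward path, possibly empty, from the origin of the parent to $\tau(v')$.
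\item[Binding edge.] If the occurrence $v'$ is a copy, then $\tau(b_{v'})=b_{\tau(v')}$. If it is new, it has the same origin as its binder, and $\tau(b_{v'})$ is empty.
\end{description}
For a general closure $(v',\gamma')$, we apply $\gamma'$ to all terms in these images. Two properties can be read off from the definition:
\begin{description}
\item[End.] If $\tau(v')=(v,\gamma)$, then $\gamma:\Gamma_v\to\Gamma_{v'}$ is well-typed. If $v'$ is moreover a copy, then it is the same kind of node as $v$, its type and children are convertible to those of $v$ under $\gamma$, and $\tau(d_{v'})$ ends with a forward traversal of $d_{(v,\gamma)}$.
\item[Start.] Suppose that $v'$ was not added by ($\eta$). If $v'$ is the root, then $\tau(d_{v'})$ starts by going down to the root of $t$. If $v'$ is the $j$th child of a copy of $v$, it starts by going down to the $j$th child of $v$.
\end{description}

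For a sequence of moves from $t_0$ to $t_n$, we write $\tau:G(t_n)\to G(t_0)$ for the composite map.

\begin{lemma}\label{lem:walk}
Let $v'$ be a position of $t_n$.
\begin{enumerate}
\item If $\tau(d_{v'})$ traverses $d_{(v,\gamma)}$ or $b_{(v,\gamma)}$, then $\gamma:\Gamma_v\to\Gamma_{v'}$ is well-typed and $A_v\gamma\sqsupseteq A_{v'}$. If the traversal is backward, then $A_v\gamma\sqsupset A_{v'}$.
\item Let $v'$ be an occurrence of $z'$, and let $P$ be the downward path from its binder to $v'$. If $v$ is an occurrence of $z$ in $t_0$ and $z'$ is not free in $z\gamma$, then $b_{(v,\gamma)}$ has net count $0$ in $\tau(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, call $A_v\gamma$ the type of the edges $d_{(v,\gamma)}$ and $b_{(v,\gamma)}$, and first consider a single move. The assignments on the walk are well-typed by construction. The edge into the origin of a copy, the two edges at a replaced occurrence, and the edge into a contracted redex all have type $A_{v'}$ when they occur. The only other edge that can occur leads into the node that the move takes apart, and only this edge can be traversed backwards. There are three cases for this node:
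\begin{description}
\item[Abstraction or pair.] The edge has type $\Pi(B,z.C)$ or $\Sigma(B,z.C)$, and $A_{v'}$ is $B$ or an instance of $C$. So $A_{v'}$ is a component.
\item[Constructor.] The edge has type $F(\ov\imath)$, and $A_{v'}$ is some $F(\ov r)$ or an instance of a constituent. For a backward traversal, $A_{v'}$ is the type of a replaced variable, so the second alternative holds.
\item[Type former.] The edge has type $\U_\ell$, which has level $\ell+1$. Here $A_{v'}$ is either $\U_{\ell'}$ with $\ell'\le\ell$, or the type of a replaced variable, which has level at most $\ell$. For a backward traversal the second alternative holds.
\end{description}
The same statement holds for $\tau(b_{v'})$, which is empty or a single forward edge of type $A_{v'}$. It therefore extends to sequences of moves by transitivity and stability under substitution, since a backward traversal in a composite requires one in a factor.

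For part 2, let $w=(v,\gamma)$ be a closure at an occurrence of $z$. Write $V(w)$ for the set of free variables of $z\gamma$, and $L_w$ for the closed walk that goes down from the binder to $w$ and returns along $b_w$. We claim that $V(w')\subseteq V(w)$ whenever $b_w$ has non-zero net count in $\tau(b_{w'})$ or in $\tau(L_{w'})$.

For a single move, it suffices to consider $w'=(v',\mathrm{id})$. If $b_w$ occurs in $\tau(b_{v'})$, then $z\gamma=z'$. Any other binding edge in $\tau(L_{v'})$ arises where $P$ enters an inserted term $z\gamma$. That term contains $v'$ but not its binder, so $z'$ is free in it.

For $\tau(b_{w'})$ the claim clearly extends to composites. For $\tau(L_{w'})$, note that the down edges form a spanning tree. Hence any closed walk has the same net counts as $\sum_w n_wL_w$, where $n_w$ is the net count of $b_w$ in that walk. As $\tau$ acts linearly on net counts, the claim extends to composites here too. Part 2 follows because $L_{v'}$ is $P$ followed by $b_{v'}$.\qed
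\end{proof}

\subsubsection{A trace formula.}
Now suppose that $t_0=t_n=u$, with all bound variables of $u$ named apart. Let $E$ be the set of closures $(v,\gamma)$ of $u$ with $\gamma$ diagonal-free. For $w=(v,\gamma)$, let $\fix(w)$ be $1$ if $\tau(v)=w$ and $0$ otherwise, and let $\cross(w)$ be the net count of $d_w$ in $\tau(d_v)$. Both vanish for all but finitely many $w$.

\begin{proposition}[trace formula]\label{prop:trace}
We have $\sum_{w\in E}\fix(w)=\sum_{w\in E}\cross(w)$.
\end{proposition}
\begin{proof}
For a position $v$, the image under $\tau$ of the downward path from $\star$ to $v$ is a walk from $\star$ to $\tau(v)$. Let $c_v(e)$ be the net count of $e$ in this walk, and put $c_\star:=0$. For $w=(v,\gamma)$, counting arrivals and departures gives
\begin{equation}\label{eq:flow}
\fix(w)=\sum_{e\text{ into }w}c_v(e)-\sum_{e\text{ out of }w}c_v(e).
\end{equation}
Call $d_x$ and $b_x$ \emph{admissible} if $x\in E$. Restrictions of diagonal-free assignments are diagonal-free, so both ends of an admissible edge lie in $E\cup\{\star\}$.

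Conversely, if $w\in E$, then every edge that contributes to~\eqref{eq:flow} is admissible. Such an edge is $d_x$ or $b_x$, where $x=(v'',\gamma'')$ is $w$ or a descendant of $w$. So $\gamma''$ extends $\gamma$. By Lemma~\ref{lem:walk}(1), the values of $\gamma''$ only contain variables of $\Gamma_v$. The additional variables of $\Gamma_{v''}$ therefore occur in no value, and $x\in E$.

We may thus sum~\eqref{eq:flow} over $E$ and regroup by admissible edges:
\[
\sum_{w\in E}\fix(w)=\sum_{x=(v,\gamma)\in E}(c_v-c_{\mathrm{parent}(v)})(d_x)\;-\sum_{\substack{x=(v,\gamma)\in E\\ v\text{ a variable}}}(c_v-c_{\mathrm{binder}(v)})(b_x).
\]
The terms of the first sum on the right are $\cross(x)$. Those of the second vanish by Lemma~\ref{lem:walk}(2), taking $v'=v$, because $\gamma$ is diagonal-free.\qed
\end{proof}

\section{Absence of loops}\label{sec:loops}

Call a normal term $u$ in $\Gamma$ a \emph{loop} if $u\rho\succ u$ for some diagonal-free $\rho:\Gamma\to\Gamma$. We have to show that there are no loops. For the next two lemmas, fix a normal term $u$ such that no loop, in any context, has smaller rank. Also fix a sequence of moves $u=t_0,\dots,t_n=u$.

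\begin{lemma}\label{lem:rigid}
Let $w=(v,\gamma)\in E$. If $\tau(d_v)$ traverses $d_w$, then it does so exactly once, $\tau(v)=w$, and $v$ arises by copying at every move.
\end{lemma}
\begin{proof}
We first show that $\fix(w)\le\cross(w)$ for every $w=(v,\gamma)\in E$.

Suppose that $\tau(d_v)$ traverses $d_w$ backwards. Lemma~\ref{lem:walk}(1) gives $A_v\gamma\sqsupset A_v$, and hence $A_v\gamma\succ A_v$. Universes have no components, so $A_v$ is not a universe. By Lemma~\ref{lem:rank} we obtain a loop of smaller rank, a contradiction. So all traversals are forward, and $\cross(w)$ is their number.

Now suppose that $\tau(v)=w$. Let $v=v_0,\dots,v_n=v$ be the positions such that the origin of $v_{i+1}$ is at $v_i$. None of these origins is $\star$, since $\tau$ fixes $\star$, and their substitutions compose to $\gamma$. Assume for contradiction that some $v_{i+1}$ is new. Note that $v_i$ is an eliminator whenever $v_{i+1}$ is. As $v_0=v_n$, there are two cases:
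\begin{description}
\item[All $v_i$ are eliminators.] Up to substitution, a copy has the same scrutinee as its origin, while the scrutinee of a new eliminator is a component of that of its origin. So the scrutinee $s$ at $v$ satisfies $s\gamma\succ s$. By Lemma~\ref{lem:rank}, it is a loop of smaller rank.
\item[No $v_i$ is an eliminator.] Then every new $v_{i+1}$ is added by ($\eta$). Read the sequence cyclically. Copying preserves the kind of node, so each $v_i$ is of a kind that ($\eta$) adds, and also of a kind that has a non-head child. Hence each $v_i$ is an abstraction, a pair or an application.

Let the \emph{main type} of an abstraction or pair be its type, and that of an application the type of its function. Copying preserves main types up to substitution. If $v_{i+1}$ is new, its main type is the type of the expanded term. This term is a non-head child of $v_i$, so its type is a component of the main type of $v_i$. Thus the main type $A$ of $v$ satisfies $A\gamma\succ A$. It is the type of a position of $u$, so Lemma~\ref{lem:rank} again gives a loop of smaller rank.
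\end{description}
Hence every $v_{i+1}$ is a copy. By the End property, $\tau(d_v)$ ends with $d_w$, and so $\cross(w)\ge1$.

This proves $\fix\le\cross$ on $E$. By Proposition~\ref{prop:trace}, equality holds at every $w\in E$. If there is a traversal, we therefore have $\cross(w)=\fix(w)=1$, and the lemma follows.\qed
\end{proof}

Call a position \emph{tight} if it is a head position, or its type is inductive or a universe. No $\eta$-step applies at a tight position. To compare positions in different terms, we view them as \emph{addresses}, that is, sequences of child indices.

\begin{lemma}\label{lem:persist}
Suppose that the first move is a diagonal-free substitution $\rho$, and that no other move is a substitution. Let $\alpha$ be an address of $u$ under no binder, such that $\alpha$ and all its prefixes are tight. Then $\alpha$ exists in every $t_i$, and position $\alpha$ of $t_{i+1}$ is a copy of position $\alpha$ of $t_i$.
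\end{lemma}
\begin{proof}
We use induction on $\alpha$. First, $\alpha$ exists and is tight in every $t_i$. For the root, this holds because every move preserves having an inductive type and being a type. For other addresses, it follows from the induction hypothesis for the parent and the End property.

By the Start property, each move sends the down edge at $\alpha$ to a walk that starts with the down edge at $\alpha$. So $\tau(d_\alpha)$ starts with $d_w$, where $w=(\alpha,\rho)\in E$. By Lemma~\ref{lem:rigid}, this is the only traversal of $d_w$, we have $\tau(\alpha)=w$, and $\alpha$ arises through a sequence of copies $\alpha=v_0,\dots,v_n=\alpha$.

Suppose that $v_i\ne\alpha$ for some $i$. The image of $d_\alpha$ in $G(t_i)$ then starts with an edge at $\alpha$ and ends with a different edge, at $v_i$. In $G(t_0)$, the image of the first of these edges starts with $d_w$, and the image of the second ends with $d_w$. This gives two traversals, a contradiction.\qed
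\end{proof}

\begin{proof}[of Theorem~\ref{thm:diag}]
In both parts we may assume that $u$ is normal.

For part 1, suppose that there is a loop, and take one of least rank, say $u\rho\succ u$. This relation is witnessed by a non-empty chain of descents, interleaved with $\approx$. We turn the chain into a sequence of moves. We start at $u$, substitute $\rho$, and normalize. By Fact~\ref{fact:norm}, the result has the constructor or type former required by the first descent, with convertible children. We perform that descent, normalize again, and continue along the chain. We reach a normal term $t\approx u$, and finish with a reannotation to $u$.

Since $u$ is a component, it has an inductive type or is a type, so its root is tight. By Lemma~\ref{lem:persist}, every move copies the root to the root. A descent does not, which is a contradiction.

For part 2, the lemmas apply to $u$ because there are no loops. We use the moves that substitute $\rho$, normalize, and reannotate to $u$. If $u$ is not a numeral, it consists of successors applied to a neutral term. Following successors, scrutinees and head positions, we reach a variable or constant at an address $\alpha$ as in Lemma~\ref{lem:persist}. The first move copies this position, so it is not a variable. Hence it is a constant. But then no substitution or step changes the branch to $\alpha$, so no instance of $u$ normalizes to a numeral, contrary to assumption. Thus $u$ is a numeral, and it equals all its instances.\qed
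\end{proof}

\section{Eliminators of bounded width}\label{sec:width}

A natural response to Theorem~\ref{thm:noncons} is to add the recursion principle of $\add$ as a primitive. We show that no bounded supply of such principles is enough. By a \emph{data type} we mean a closed inductive type without indices whose recursive arguments bind no variables.

\begin{definition}[scheme]
A \emph{scheme of width $k$} has finitely many names $f$, each with at most $k$ arguments of data types. Each name has a finite case tree, which repeatedly splits arguments and their recursive subterms. Its leaves are the \emph{clauses} $f(\ov p)$. Each clause has finitely many \emph{calls} $f'(\ov q)$, in which each $q_j$ is a fresh variable, some $p_i$, or a proper subpattern of some $p_i$ reached through recursive arguments. The last two cases give a \emph{preserving} and a \emph{progressing} edge, respectively, from $i$ to $j$ in the size-change graph of the call.

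We require SCT: every infinite sequence of consecutive calls has, from some point on, a path through its graphs with infinitely many progressing edges.
\end{definition}

The eliminators of a scheme take a motive $P_f$ for each name and a method $m_\kappa$ for each clause $\kappa$. We have $\elim_f(\ov m;\ov n):P_f(\ov n)$, and a clause $\kappa=f(\ov p)$ with pattern variables $\ov x$ gives the $\iota$-step
\[
\elim_f(\ov m;\ov p)\to m_\kappa\;\ov x\;\bigl(\lambda\ov y.\,\elim_{f'}(\ov m;\ov q)\bigr)_{f'(\ov q)\text{ a call of }\kappa},
\]
where $\ov y$ are the fresh variables of the call. These variables allow for calls on arbitrary terms, including nested calls. Such an eliminator is stuck when its case tree meets a neutral term.

For $p\ge2$, define $\add_p$ by
\begin{align*}
\add_p\;0\;x_2\cdots x_p&\equiv x_2,\\
\add_p\,(\suc\,x_1)\,x_2\cdots x_p&\equiv\suc(\add_p\;x_2\cdots x_p\;x_1),
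\end{align*}
and define $\rot_p$ in the same way, without the successor on the right. Both functions satisfy SCT.

\begin{theorem}[no basis of bounded width]\label{thm:width}
Let $\T'$ extend $\T$ with the eliminators of any collection of schemes of width $k\ge1$. Assume that $\T'$ satisfies Fact~\ref{fact:norm}, which is automatic without $\eta$-laws (Remark~\ref{rem:norm}). For every prime $p>k$:
\begin{enumerate}
\item without constants, $\T'+\add_p$ inhabits a closed type that $\T'$ does not;
\item there is no faithful translation from $\T+\rot_p$ to $\T'$.
\end{enumerate}
\end{theorem}
\begin{proof}
The \emph{dependency graph} of an assignment $\gamma$ has its domain as vertices, with an edge from $z$ to $z'$ if $z'$ is free in $z\gamma$. Call $\gamma$ \emph{$k$-free} if the length of every non-empty closed directed walk in this graph has a prime factor greater than $k$. We claim that Theorem~\ref{thm:diag} holds for $\T'$ when `diagonal-free' is replaced by `$k$-free' throughout.

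Appendix~\ref{app:rank} proves Lemma~\ref{lem:rank} for $\T'$. In the additional $\iota$-steps no variables are replaced. The methods and the subterms of the scrutinees are copied, and all other nodes on the right are new, with the contracted eliminator as origin. The walks go down through consecutive constructors, each of which falls under the constructor case of Lemma~\ref{lem:walk}. So that lemma still holds.

Proposition~\ref{prop:trace} used three properties of the assignments in $E$: they are diagonal-free, they are closed under restriction, and they are closed under adding variables that occur in no value. The $k$-free assignments have all three.

In Section~\ref{sec:loops}, only the eliminator case of Lemma~\ref{lem:rigid} changes. If the $v_i$ are eliminators of a scheme, the new ones determine a non-empty cycle of calls. Let $S$ be the composite of their size-change graphs, and let $s_1,s_2,\dots$ be the at most $k$ scrutinees at $v$. An edge of $S$ from $a$ to $b$ gives $s_a\gamma\equiv s_b$ if it is preserving, and $s_a\gamma\succ s_b$ if it is progressing. Apply SCT to the infinite repetition of this cycle. It shows that some progressing edge of $S$ lies on a closed directed walk, and hence on one of length $m\le k$. So $s_a\gamma^m\succ s_a$ for some $a$. A closed walk of length $l$ in the dependency graph of $\gamma^m$ yields one of length $ml$ for $\gamma$. Since $m\le k$, it follows that $\gamma^m$ is $k$-free. Thus $s_a$ is a loop of smaller rank, as required. This proves the claim.

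Finally, let $\rho$ send $x_1$ to $\suc\,x_p$, and $x_j$ to $x_{j-1}$ for $j>1$. The recursive equation of $\add_p$ gives $(f\,\ov x)\rho\succ f\,\ov x$ for any $f$ that satisfies it, and that of $\rot_p$ gives $(f\,\ov x)\rho\equiv f\,\ov x$. Every closed walk in the dependency graph of $\rho$ has length divisible by $p$. The same holds for its image under a translation, where each $x_j$ becomes a block of variables. Both substitutions are therefore $k$-free. The proofs of Theorems~\ref{thm:noncons} and~\ref{thm:model} now apply, with the $p$-ary equations in place of the binary ones.\qed
\end{proof}

\section{Conclusion}

Size-change termination adds theorems to intensional type theory, and its definitional equalities cannot be recovered by a syntactic model. The unfolding in the translation of Grotenhuis \& Otten \cite{GO} is thus unavoidable for functions such as $\add$ and $\mathsf{inter}$, and it necessarily changes their behaviour on open terms. A core calculus for size-change termination needs more than eliminators of bounded width.

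\paragraph{Future work.}
Theorem~\ref{thm:diag} gives a necessary condition for each cycle of calls separately. We do not have an exact description of the definable call graphs with several interacting cycles.

Our proof relies on predicativity. In an impredicative universe, the type $\Pi(\U,Y.Y)$ is a component of itself, so Theorem~\ref{thm:diag} fails as stated. We do not know whether $\add$ becomes definable there. We have also not treated induction-recursion, sized types, or definitionally proof-irrelevant accessibility \cite{Acc}. Lastly, our separating type is inhabited under function extensionality, so we make no claim about conservativity of inhabitation in the presence of that axiom.

\appendix

\section{Proof of Lemma~\ref{lem:rank}}\label{app:rank}

In this appendix we treat constants as variables. The \emph{grounded} terms form the least class of normal and neutral terms that contains $t$ whenever the children of $t$ are grounded, and the type of $t$ is a universe or is convertible to a grounded normal term. If every normal term is grounded, we can take its rank to be the least height of a derivation of this fact.

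Call a term \emph{good} if it is convertible to a grounded normal term, and \emph{inert} if it is convertible to a grounded neutral term. By Fact~\ref{fact:norm}(3), a good normal term is grounded. So it suffices to show that all terms are good, which we do by Tait's method.

\subsubsection{Computability.}
By recursion on the level, we inductively define the \emph{computable} types, together with their computable terms. All clauses are read up to conversion, and their conditions are required in every extension of the context.
\begin{description}
\item[Neutral type.] An inert type is computable. Its computable terms are the inert ones.
\item[Universe.] $\U_\ell$ is computable. Its computable terms are the computable types of level $\ell$.
\item[Unit.] A unit type is computable. Its computable terms are the good ones.
\item[$\Pi$ and $\Sigma$.] These types are computable if $B$ is, and $C[N/z]$ is for all computable $N$. A function is computable if it is good and sends computable arguments to computable results. A term of $\Sigma$-type is computable if it is good and its projections are computable.
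\item[Family.] $F(\ov\imath)$ is computable if every constituent is, under every computable instantiation of its variables. The computable terms, for all $\ov\imath$ simultaneously, form the least family that contains the inert terms, and contains $c(\ov a;(\ov b.g_j)_j)$ whenever $\ov a$ is computable and each $g_j[\ov N/\ov b]$ is computable for all computable $\ov N$.
\end{description}
By Fact~\ref{fact:norm}(1) and induction, the computable terms of a type depend only on its conversion class. All these notions are stable under weakening.

We claim that every computable type is good, that its inert terms are computable, and that its computable terms are good. We use induction on the definition. Neutral and unit types are immediate, and universes follow from the claim at the lower level.

For $\Pi(B,z.C)$, the type $B$ is good, so a fresh $z:B$ is inert and hence computable. Thus $C$ is good, and so is the $\Pi$-type. Let $f$ be inert and $N$ computable. Then $N$ and $C[N/z]$ are good, so $f\,N$ is inert and hence computable. In particular $f\,z$ is good, so $f\equiv\lambda z.f\,z$ is good; without $\eta$-laws, $f$ is good outright. So $f$ is computable. For $\Sigma$-types we argue in the same way, with the two projections in place of $f\,N$.

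For a family, we instantiate the constituents with fresh variables to see that they are good. Indices are not part of the tree, so every $F(\ov\imath)$ is good. An inner induction, again using fresh variables for $\ov b$, shows that its computable terms are good. This proves the claim.

\subsubsection{All terms are computable.}
Let $\Gamma\vdash t:A$, and let $\gamma$ send the variables of $\Gamma$ to computable terms of computable types. We show that $A\gamma$ and $t\gamma$ are computable, by induction on the typing derivation, whose rules have premises for all annotations. The conversion rule is immediate. The rules for variables, type formers, constructors, applications and projections follow from the definition. For abstractions and pairs we also use ($\beta$) and ($\pi$). They are good because their children are, where we extend $\gamma$ by a fresh variable under an abstraction.

For an eliminator, we use an inner induction on the computability of the scrutinee, for all computable indices. If the scrutinee is inert, then so is the whole term, because its methods and its type are good. If the scrutinee is a constructor term, the whole term is convertible to the right-hand side of ($\iota$). The indices of the recursive calls are computable by the outer induction hypothesis, and the calls themselves by the inner one. So the right-hand side applies a computable method to computable arguments. The eliminator $\mathsf K$ is treated in the same way.

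For the eliminators of Section~\ref{sec:width}, note that a computable term of a data type is convertible to a finite tree of constructors, with computable ordinary arguments and possibly inert leaves. Let its size be the number of constructors in this tree. The size is well-defined by Fact~\ref{fact:norm}(1) and is unchanged by weakening. Preserving edges keep it and progressing edges lower it. By SCT, the call relation on names with computable scrutinees is therefore well-founded, also when the context may grow. We use induction on this relation. Either the case tree meets an inert term, and the whole term is inert, or a clause applies, and its right-hand side is computable as before.

By induction on $\Gamma$, the identity substitution is computable. Hence every term is computable, and therefore good.\qed

\end{document}
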